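\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[The Least Non-Divisor of $\binom{2n}{n}$]{The Least Non-Divisor of the Central Binomial Coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic distribution of $A(n)$, the least positive integer that does not divide $\binom{2n}{n}$. This gives a complete answer, in distributional form, to a question of Erd\H{o}s, Graham, Ruzsa and Straus. On the scale
$$F(x) = (\log 2\log x)^{1/4}\exp\big(\sqrt{\log 2\log x}\big),$$
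the primes not dividing $\binom{2n}{n}$, for random $n \leq x$, are asymptotically a Poisson process with an explicit intensity that oscillates with $x$. As a result, $A(n)/F(n)$ has a limit law in logarithmic density but not in natural density. Just beyond this scale we prove an Erd\H{o}s--Kac type theorem for the number of such primes.

We also show that if $f$ has $o(x/F(x)^J)$ intervals of monotonicity up to $x$, then $A(n)\sim f(n)$ can hold only on a set of upper density at most $2^{-J}$, and that this is sharp. These results go beyond recent work of Li, who found the order of magnitude of $A(n)$ and ruled out dyadically regular $f$. The main new ingredient is an independence estimate of every order for the full expansions of $n$ in several large prime bases.
\end{abstract}

\maketitle

\section{Introduction}

For $n \geq 1$, let $A(n)$ be the least positive integer that does not divide $\binom{2n}{n}$. By a classical theorem of Kummer, a prime $p$ fails to divide $\binom{2n}{n}$ exactly when every base $p$ digit of $n$ is less than $p/2$. For small $p$ this is a rare event, so $A(n)$ is usually large. Erd\H{o}s, Graham, Ruzsa and Straus \cite{EGRS} observed that $A(n) = \exp((\log n)^{1/2+o(1)})$ for almost all $n$, and raised the question of an asymptotic formula. It appears as Problem 731 in Bloom's collection \cite{Bl}.

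\begin{prob}[Erd\H{o}s--Graham--Ruzsa--Straus]\label{prob}
Find a reasonable function $f$ such that $A(n) \sim f(n)$ for almost all $n$.
\end{prob}

The strongest previous results are due to Li \cite{Li}. He determined the typical order of magnitude of $A(n)$, with two-sided bounds for the lower tail and an upper bound for the upper tail. He also showed that no $f$ satisfying a regularity condition on dyadic blocks solves Problem \ref{prob}. His argument rests on a variance estimate, and does not give a limiting distribution.

Two questions remain. What is the law of $A(n)$? And how irregular must $f$ be in order to follow $A(n)$ on a set of given density? We answer both.

\subsubsection{\bf The law of the least non-divisor.}
For $x \geq 2$ put
$$
S(x) := \sqrt{\log 2\,\log x}, \qquad F(x) := S(x)^{1/2}e^{S(x)}, \qquad \theta(x) := \frac{S(x)-\frac12\log S(x)}{\log 2}.
$$
Writing $\{u\}$ for the fractional part of $u$, let
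$$
G(u) := 2^{\{u\}}-\tfrac13\, 4^{\{u\}}, \qquad \lambda_x(t) := t^2\, G\left(\theta(x)-\frac{\log t}{\log 2}\right) \quad (t>0),
$$
and $\lambda_x(0) := 0$. The function $G$ is Lipschitz and $1$-periodic. Its range is $[2/3,3/4]$, and its minimum is attained only at the integers. Direct differentiation gives
\begin{equation}\label{eq:deriv}
t \leq \lambda_x'(t) \leq 2t
\end{equation}
outside a discrete subset of $(0,\infty)$.

\begin{thm}\label{thm:law}
As $x \to \infty$ we have, uniformly in $t > 0$,
$$
\frac1x\,|\{n \leq x : A(n) > tF(x)\}| = e^{-\lambda_x(t)} + o(1).
$$
\end{thm}

The phase $\theta(x)$ tends to infinity very slowly, and its effect does not die out.

\begin{cor}\label{cor:law}
a) For each $u \geq 0$, the set
$$
\left\{n \geq 2 : \left(\frac{A(n)}{F(n)}\right)^2 G\left(\frac{\log n}{\log A(n)}\right) > u\right\}
$$
has natural density $e^{-u}$. \\
b) For each $t>0$, the set $\{n \geq 2 : A(n) > tF(n)\}$ has logarithmic density
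$$\int_0^1 e^{-t^2G(u)}\,du.$$
c) There is no positive function $\beta(x)$ for which the distribution of $A(n)/\beta(x)$, $n \leq x$, converges to a probability measure on $(0,\infty)$.
\end{cor}

Theorem \ref{thm:law} is a consequence of a description of all the small primes missing from $\binom{2n}{n}$. Let $N(n;y)$ be the number of primes $p \leq y$ with $p \nmid \binom{2n}{n}$.

\begin{thm}\label{thm:primes}
a) Fix $0 = t_0 < t_1 < \cdots < t_m$ and non-negative integers $b_1,\ldots,b_m$, and put $\kappa_i := \lambda_x(t_i)-\lambda_x(t_{i-1})$. As $x \to \infty$, the proportion of $n \leq x$ such that
$$N(n;t_iF(x))-N(n;t_{i-1}F(x)) = b_i \quad\text{for all } 1 \leq i \leq m$$
is $\prod_{1\leq i\leq m} e^{-\kappa_i}\kappa_i^{b_i}/b_i! + o(1)$. \\
b) Fix $\e > 0$, and suppose that $t = t(x) \to \infty$ with $t \leq (\log x)^{1/2-\e}$. Then for every $z \in \mb{R}$,
$$
\lim_{x\to\infty}\frac1x\left|\left\{n \leq x : \frac{N(n;tF(x))-\lambda_x(t)}{\sqrt{\lambda_x(t)}} \leq z\right\}\right| = \frac{1}{\sqrt{2\pi}}\int_{-\infty}^z e^{-u^2/2}\,du.
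$$
\end{thm}

\subsubsection{\bf Approximation by piecewise monotone functions.}
Problem \ref{prob} needs some restriction on $f$, since otherwise one may take $f = A$. Given $f : \mb{N} \to (0,\infty)$, let $V_f(x)$ be the least number of intervals into which $\mb{N}\cap[1,x]$ can be divided so that $f$ is (weakly) monotone on each. The next result identifies the best density that can be achieved in terms of $V_f$.

\begin{thm}\label{thm:f}
Let $J \geq 0$ be an integer. \\
a) Suppose that $V_f(x) = o(x/F(x)^J)$. If $A(n) \sim f(n)$ as $n \to \infty$ through a set $\mc{G} \subseteq \mb{N}$, then $\mc{G}$ has upper density at most $2^{-J}$. \\
b) For any function $\psi(x) \to \infty$ there is an $f$ with $V_f(x) \ll \psi(x)\,x/F(x)^{J+1}$ for large $x$, such that $\{n : A(n) = f(n)\}$ has natural density $2^{-J}$.
\end{thm}

\begin{rem}
By a) with $J = 1$, Problem \ref{prob} has no solution with $V_f(x) = o(x/F(x))$. By b) with $J = 0$, this threshold cannot be raised by any factor tending to infinity.

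Since $F(x) = x^{o(1)}$, a function with $V_f(x) \ll x^{1-\delta}$ for some $\delta>0$ can be asymptotic to $A(n)$ only on a set of density \emph{zero}. This covers every monotone function. It also covers every function that is asymptotically constant on dyadic blocks, as such a function is asymptotic to a step function with $O(\log x)$ steps up to $x$.
\end{rem}

\subsection{Main technical propositions.}
It suffices to prove the theorems for integral $x$. From now on $x$ is a large integer, and $\mb{P}_x$ and $\mb{E}_x$ refer to the uniform measure on $n \in \{1,\ldots,x\}$. We abbreviate
$$
L := \log x, \qquad S := S(x), \qquad Y := e^S, \qquad F := F(x) = S^{1/2}Y,
$$
and we introduce the auxiliary parameters
$$
K := \lfloor \exp((\log L)^2)\rfloor, \qquad Z_0 := \exp((\log L)^3).
$$
By Legendre's formula, the exponent of $p$ in $\binom{2n}{n}$ is
\begin{equation}\label{eq:legendre}
|\{j \geq 1 : \{n/p^j\} \geq 1/2\}|.
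\end{equation}
For $J \geq 0$ define
$$
\mc{M}_J(n) := \{p \text{ prime} : \{n/p^j\} < 1/2 \text{ for all } j > J\}.
$$
Thus $\mc{M}_0(n)$ is the set of primes not dividing $\binom{2n}{n}$, and $\mc{M}_0(n) \subseteq \mc{M}_J(n)$. The sets with $J \geq 1$ are needed only for Theorem \ref{thm:f}. We put
$$
k_p := \lfloor L/\log p\rfloor, \qquad w_p := 2^{-k_p}, \qquad \mc{W} := \{p \text{ prime} : Y/L \leq p \leq YL\},
$$
and note that $w_p = Y^{-1+o(1)}$ for $p \in \mc{W}$.

\begin{defn}
A prime $p$ is \emph{regular} if $p \in \mc{W}$ and no power of $p$ lies in $(x/Z_0^3,2x]$. We write $\mc{R}$ for the set of regular primes.
\end{defn}

The following independence estimate underlies all of our theorems.

\begin{prop}\label{prop:indep}
Fix $r \geq 1$, $J \geq 0$ and $B > 0$. Then
$$
\sum_{\substack{C \subseteq \mc{R} \\ |C| = r}} \Big|\mb{P}_x\big(C \subseteq \mc{M}_J(n)\big) - 2^{rJ}\prod_{p \in C} w_p\Big| \ll_{r,J,B} L^{-B}.
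$$
\end{prop}

Its proof requires a less precise bound that admits no exceptional sets $C$.

\begin{prop}\label{prop:upper}
Fix $r \geq 1$, $J \geq 0$ and $\e > 0$. If $x$ is large enough, then for every set $C \subseteq \mc{W}$ with $|C| = r$,
$$
\mb{P}_x\big(C \subseteq \mc{M}_J(n)\big) \leq Y^{-r+\e}.
$$
\end{prop}

\begin{rem}
Digit conditions in several bases have been studied by equidistribution methods in two other regimes. Croot, Mousavi and Schmidt \cite{CMS} and Bloom and Croot \cite{BC} treat fixed bases, while Ford and Konyagin \cite{FK} treat primes as large as a fixed power of $x$. In our problem the bases and the number of digits both tend to infinity.
\end{rem}

\subsection{Plan of the paper and outline of the proofs}
The event $C \subseteq \mc{M}_0(n)$ involves essentially all the digits of $n$ in each of $r$ bases. The corresponding modulus has size $x^{r+o(1)}$, far beyond the reach of the Chinese remainder theorem. We therefore view the conditions $\{n/p^j\}<1/2$ as conditions on a real variable, and impose them in decreasing order of $p^j$. As is customary for lacunary sequences, we group the moduli $p^j$ into blocks separated by gaps. Each block contributes its expected density unless the reciprocals of its moduli nearly satisfy a linear relation with small coefficients. This is made precise in Section \ref{sec:scales}, after some estimates for individual primes in Section \ref{sec:single}.

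For most sets $C$ there is no such relation in any block. That alone is not enough: the events in question have probability about $Y^{-r}$, so a sparse family of strongly correlated sets, such as clusters of nearby primes, could dominate the moments.

We exclude this in Section \ref{sec:upper}. For \emph{any} set of $r$ primes, a very accurate relation cannot recur in $r$ nearby blocks, because a generalized Vandermonde determinant would then be too small. Hence almost all blocks are free of such relations, which gives Proposition \ref{prop:upper}. Proposition \ref{prop:indep} follows in Section \ref{sec:indep}, and the theorems are deduced in Section \ref{sec:deduce}.

\section{Estimates for Individual Primes}\label{sec:single}

We use repeatedly that if $\{n/p^j\} < 1/2$, then the coefficient of $p^{j-1}$ in the base $p$ expansion of $n$ is less than $p/2$.

\begin{lem}\label{lem:powers}
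For all but $o(x)$ integers $n \leq x$, every prime power $p^a \leq YL$ with $a \geq 2$ divides $\binom{2n}{n}$. For these $n$, so does every prime $p \leq Y^{1/2}$.
\end{lem}

\begin{proof}
Fix such a prime power. Let $\nu(n)$ be the number of the lowest $k_p$ base $p$ digits of $n$ that are at least $p/2$. By \eqref{eq:legendre}, if $p^a \nmid \binom{2n}{n}$ then $\nu(n) < a$.

When $n$ is uniform modulo $p^{k_p}$, these digits are independent, and each is at least $p/2$ with probability at least $1/3$. Since $p^{k_p} \leq x$, it follows that
$$
\mb{P}_x(\nu(n) < a) \leq 4^a\,\mb{E}_x 4^{-\nu(n)} \leq 2\cdot 4^a (3/4)^{k_p}.
$$
Now $k_p \geq aL/\log(YL)-1 = (1+o(1))aS/\log 2$, and $\log(4/3)/\log 2 > 2/5$. The last bound is therefore at most $Y^{-2a/5} \leq Y^{-4/5}$ for large $x$. There are $Y^{1/2+o(1)}$ prime powers to consider, so the union bound completes the proof.
\end{proof}

\begin{lem}\label{lem:one}
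Fix $J \geq 0$, and let $Y^{1/2} \leq p \leq YL$. The set $\{n \leq x : p \in \mc{M}_J(n)\}$ is a union of $O_J(w_px/p^{J+1})$ intervals of integers, and
$$\mb{P}_x(p \in \mc{M}_J(n)) \ll_J w_p.$$
\end{lem}

\begin{proof}
Write $n = ap^{J+1}+b$ with $0 \leq b < p^{J+1}$. As $p$ is odd, we have $p \in \mc{M}_J(n)$ if and only if $b < p^{J+1}/2$ and all digits of $a$ are less than $p/2$. The number of such $a \leq x/p^{J+1}$ is at most
$$
\left(\frac{x}{p^{k_p}}+1\right)\left(\frac{p+1}{2}\right)^{k_p-J-1} \ll_J \frac{w_px}{p^{J+1}},
$$
because $(1+1/p)^{k_p} \ll 1$. Each $a$ contributes one interval, of length at most $p^{J+1}$.
\end{proof}

The next lemma is the source of the function $G$. In its proof we use the expansion
\begin{equation}\label{eq:phase}
\frac{L}{\log (tF)} = \theta(x)-\frac{\log t}{\log 2} + O\left(\frac{(\log L)^2}{S}\right) \qquad (L^{-1} \leq t \leq L^{1/2}).
\end{equation}
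This follows from $S^2/(S+v) = S-v+O(v^2/S)$ with $v = \frac12\log S+\log t$.

\begin{lem}\label{lem:weights}
We have $w_p \leq 2p/Y^2$ for every prime $p$. Moreover, uniformly for $0 < t \leq L^{1/2}$,
$$
\sum_{\substack{p \leq tF \\ p \notin \mc{R}}} w_p \ll \rho(t) \qquad\text{and}\qquad \sum_{\substack{p \leq tF \\ p \in \mc{R}}} w_p = \lambda_x(t)+O(\rho(t)),
$$
where $\rho(t) := t^2(\log L)^3/S+L^{-2}$.
\end{lem}

\begin{proof}
The inequality $S^2/u \geq 2S-u$ for $u>0$ gives
$$w_p \leq 2\exp(-S^2/\log p) \leq 2p/Y^2.$$
By monotonicity, we may assume in the remaining claims that $t \geq L^{-1}$. Put $y := tF$, so that $Y/L \leq y \leq YL$.

We begin with the primes that are not regular. Those below $Y/L$ have total weight $O(L^{-2})$. Any other such prime $p \leq y$ lies in an interval $(u_j(2Z_0^3)^{-1/j},u_j]$, where $u_j := (2x)^{1/j}$, $j \sim L/S$ and $Y/L \leq u_j \leq 2y$. This interval has length $\asymp u_j(\log L)^3/S$. By the Brun--Titchmarsh inequality, its primes have total weight
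$$
\ll \frac{u_j^2}{SY^2}\cdot\frac{(\log L)^3}{S}.
$$
In this range of $j$ we have $u_j/u_{j+1} = 2+o(1)$. Summing a geometric series gives the first estimate.

It remains to evaluate the sum over all primes $p \leq y$. Put $y_j := x^{1/j}$, and write $L/\log y = k+\phi$ with $k \in \mb{Z}$ and $0 \leq \phi < 1$. Since $w_p = \sum_{j : y_j < p} 2^{-j}$, we have
$$
\sum_{p \leq y} w_p = 2^{-k}\sum_{i \geq 1} 2^{-i}\big(\pi(y)-\pi(y_{k+i})\big).
$$
Set $\delta := (\log L)^2/S$. For $i \leq 10\log L$ we have
$$
\log\frac{y}{y_{k+i}} = (i-\phi)\frac{\log y}{k+i} = (i-\phi)\log 2+O(\delta).
$$
The prime number theorem then gives $\pi(y)-\pi(y_{k+i}) = (y/S)(1-2^{\phi-i}+O(\delta))$. The larger values of $i$ contribute $O(\delta y/S)$ to the sum over $i$. Also,
$$2^{-k} = 2^{\phi}\exp(-S^2/\log y) = 2^{\phi}yY^{-2}(1+O(\delta)).$$
Altogether,
$$
\sum_{p \leq y} w_p = \frac{y^2}{SY^2}\,2^{\phi}\left(1-\frac{2^{\phi}}{3}+O(\delta)\right) = t^2\big(G(L/\log y)+O(\delta)\big).
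$$
By \eqref{eq:phase} and the Lipschitz property of $G$, this equals $\lambda_x(t)+O(t^2\delta)$.
\end{proof}

\section{Equidistribution at Many Scales}\label{sec:scales}

We use the Erd\H{o}s--Tur\'{a}n--Koksma inequality \cite[Theorem 1.21]{DT} in the following form. Let $I$ be an interval of length $\ell$, let $q_1,\ldots,q_s > 0$ and let $H \in \mb{N}$. Then
\begin{multline}\label{eq:ETK}
\left|\frac{1}{\ell}\,\text{meas}\{u \in I : \{u/q_i\} < 1/2 \text{ for all } i\}-2^{-s}\right| \\
\ll_s \frac1H+\sum_{\substack{h \in \mb{Z}^s \\ 0 < \|h\|_{\infty} \leq H}} \left|\frac1\ell\int_I \exp\Big(2\pi \sqrt{-1}\, u\sum_{i} \frac{h_i}{q_i}\Big)du\right|.
\end{multline}
This follows from the version for finite sequences by taking finer and finer equally spaced points in $I$.

\begin{lem}\label{lem:scales}
For each $s \geq 1$ there is a constant $c_s$ with the following property. Let $H \in \mb{N}$ and $0 < \eta < 1$ satisfy
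$$\Delta := c_s(H^{-1}+H^s\eta) \leq 2^{-s}.$$
Let $x = \ell_0 > \ell_1 > \cdots > \ell_m = 1$ be real numbers. Let $\mc{Q}_1,\ldots,\mc{Q}_m$ be possibly empty sets, each consisting of at most $s$ positive numbers. Assume that for each $1 \leq i \leq m$:
\begin{enumerate}[label=(\roman*)]
\item $\ell_i \leq \eta\ell_{i-1}$, and $\ell_i \leq \eta q$ for all $q \in \mc{Q}_i$;
\item $\big|\sum_{q \in \mc{Q}_i} h_q/q\big| \geq (\eta\ell_{i-1})^{-1}$ for all integers $|h_q| \leq H$, not all zero.
\end{enumerate}
Then
$$
\prod_{i=1}^m (2^{-|\mc{Q}_i|}-\Delta) \leq \mb{P}_x\Big(\{n/q\} < \tfrac12 \text{ for all } q \in \bigcup_i\mc{Q}_i\Big) \leq \prod_{i=1}^m (2^{-|\mc{Q}_i|}+\Delta).
$$
\end{lem}

\begin{proof}
All intervals in this proof are of the form $(a,b]$. Let
$$E_i := \{u \in \mb{R} : \{u/q\} < 1/2 \text{ for all } q \in \mc{Q}_i\}, \qquad \Pi_i^{\pm} := \prod_{i < j \leq m} (2^{-|\mc{Q}_j|}\pm\Delta).$$
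We show by downward induction on $i$ that every interval of length $\ell_i$ contains between $\ell_i\Pi_i^-$ and $\ell_i\Pi_i^+$ integers belonging to $E_{i+1}\cap\cdots\cap E_m$. The case $i = m$ says that an interval of length $1$ contains exactly one integer. The case $i = 0$ implies the lemma.

Assume the claim for some $i \geq 1$, and let $I$ have length $\ell_{i-1}$. By (ii), each normalized integral in \eqref{eq:ETK} is at most $\eta$ in modulus. Hence
$$
\text{meas}(I \cap E_i) = \ell_{i-1}\big(2^{-|\mc{Q}_i|}+O_s(H^{-1}+H^s\eta)\big).
$$
Divide $I$ into cells of length $\ell_i$, with at most one shorter cell. Call a cell \emph{exceptional} if it is the shorter one, or if it contains a point of $\frac{q}{2}\mb{Z}$ for some $q \in \mc{Q}_i$. By (i), the number of exceptional cells is at most
$$
1+\sum_{q \in \mc{Q}_i}\left(\frac{2\ell_{i-1}}{q}+1\right) \ll_s \frac{\eta\ell_{i-1}}{\ell_i}.
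$$
Every other cell is contained in $E_i$ or disjoint from it. So, if $c_s$ is large enough, at least $(2^{-|\mc{Q}_i|}-\Delta)\ell_{i-1}/\ell_i$ cells of full length are contained in $E_i$, and at most $(2^{-|\mc{Q}_i|}+\Delta)\ell_{i-1}/\ell_i$ cells meet $E_i$. Applying the induction hypothesis to these cells proves the claim for $i-1$.
\end{proof}

\section{Recurring Relations and Proof of Proposition \ref{prop:upper}}\label{sec:upper}

Write $C = \{p_1,\ldots,p_r\}$. Let $T > 2J$ be a large fixed integer, and put
$$
U := T+r^2+3, \qquad M := \left\lfloor \frac{L}{SU}\right\rfloor-1.
$$
Then $M \asymp L^{1/2}$, $Y^{(M+1)U} \leq x$ and $2^{MU} = Y^{1+o(1)}$. Fix an integer $H$ with $c_{rT}/H \leq 2^{-rT-1}$. In this section, implied constants and $o(1)$ terms may depend on $r$, $T$ and $H$, but not on $C$.

For $1 \leq m \leq M$, let $a_i(m)$ be the least integer with $p_i^{a_i(m)} \geq Y^{mU}$. The $m$th block of moduli is
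$$
\mc{B}_m := \{p_i^{a_i(m)+l} : 1 \leq i \leq r,\ 0 \leq l < T\}.
$$
Say that $m$ is \emph{resonant} if there are integers $|h_{i,l}| \leq H$, not all zero, such that
\begin{equation}\label{eq:res}
\Big|\sum_{1 \leq i \leq r}\ \sum_{0 \leq l < T} h_{i,l}\,p_i^{-a_i(m)-l}\Big| < Y^{2-(m+1)U}.
\end{equation}

\begin{lem}\label{lem:res}
The number of resonant $m \leq M$ is $o(M)$.
\end{lem}

\begin{proof}
To each resonant $m$ we attach a \emph{type}, consisting of one vector $(h_{i,l})$ that satisfies \eqref{eq:res}, together with the vector $(a_i(m)-mU)_{1 \leq i \leq r}$. Since $\log p_i = S+O(\log L)$ and $mU \ll S$, we have
$$
a_i(m)-mU = mU\left(\frac{S}{\log p_i}-1\right)+O(1) \ll \log L.
$$
Thus there are $O((\log L)^r)$ types. We shall show that an interval of length $L^{1/4}$ cannot contain $r$ resonant indices of the same type. The number of resonant indices is then $O(ML^{-1/4}(\log L)^r)$, which suffices.

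Suppose that $m_1 < \cdots < m_r \leq m_1+L^{1/4}$ are resonant and have the same type. Put
$$
e_{\nu} := (m_{\nu}-m_1)U, \qquad z_i := \frac{Y}{p_i}, \qquad \gamma_i := \sum_{0 \leq l < T} h_{i,l}\,p_i^{-a_i(m_1)-l}.
$$
Then $a_i(m_{\nu}) = a_i(m_1)+e_{\nu}$ for all $i$ and $\nu$. Multiplying \eqref{eq:res} for $m = m_{\nu}$ by $Y^{e_{\nu}}$, we obtain
\begin{equation}\label{eq:system}
\Big|\sum_{1 \leq i \leq r}\gamma_i z_i^{e_{\nu}}\Big| < Y^{2-(m_1+1)U} \qquad (1 \leq \nu \leq r).
\end{equation}
We have $L^{-1} \leq z_i \leq L$ and $0 \leq e_{\nu} \ll L^{1/4}$. Since $L^{1/4}\log L = o(S)$, every monomial of degree $O(L^{1/4})$ in the $z_i$ has size $Y^{o(1)}$. In particular, the cofactors of the matrix $(z_i^{e_{\nu}})$ are at most $Y^{o(1)}$ in modulus.

To bound the determinant from below, we use the classical factorization
$$
\det(z_i^{e_{\nu}}) = \sigma(z_1,\ldots,z_r)\prod_{i<j}(z_j-z_i).
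$$
Here $\sigma$ is a Schur polynomial. It is non-zero, has non-negative integer coefficients, and has degree at most $\sum_{\nu}e_{\nu}$; see \cite[I.3 and I.5]{Mac}. Keeping a single monomial shows that $\sigma(z_1,\ldots,z_r) \geq Y^{-o(1)}$. As the $p_i$ are distinct integers,
$$|z_i-z_j| \geq \frac{Y}{p_ip_j} \geq \frac{1}{YL^2} \qquad (i\neq j).$$
The determinant is therefore at least $Y^{-r(r-1)/2-o(1)}$ in modulus. By \eqref{eq:system}, Cramer's rule and the definition of $U$,
\begin{equation}\label{eq:small}
\max_i|\gamma_i| \leq Y^{r(r-1)/2+2-(m_1+1)U+o(1)} \leq Y^{-m_1U-T-2+o(1)}.
\end{equation}

On the other hand, choose $i$ for which some $h_{i,l}$ is non-zero. Since $H < p_i$, the integer $\sum_l h_{i,l}p_i^{T-1-l}$ is non-zero. By the minimality of $a_i(m_1)$,
$$
|\gamma_i| \geq p_i^{-(a_i(m_1)-1)-T} > Y^{-m_1U}(YL)^{-T} = Y^{-m_1U-T-o(1)}.
$$
This contradicts \eqref{eq:small} for large $x$.
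\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
We apply Lemma \ref{lem:scales} with $M$ scales, $s = rT$ and $\eta = 1/Y$. Our choice of $H$ ensures that $\Delta \leq 2^{-rT}$ for large $x$.

For $1 \leq i \leq M$ write $m = M+1-i$. Take $\mc{Q}_i := \emptyset$ if $m$ is resonant, and $\mc{Q}_i := \mc{B}_m$ otherwise. Take $\ell_0 := x$, $\ell_M := 1$, and $\ell_i := Y^{mU-1}$ for $0<i<M$. In all cases $\ell_i \leq Y^{mU-1}$ and $\ell_{i-1} \geq Y^{(m+1)U-1}$. Hypothesis (i) holds because the elements of $\mc{B}_m$ are at least $Y^{mU}$. Hypothesis (ii) holds by the definition of resonance.

Every exponent occurring in a block is at least $U/2 > J$. Hence $C \subseteq \mc{M}_J(n)$ implies that $\{n/q\} < 1/2$ for all $q \in \bigcup_i\mc{Q}_i$. Lemmas \ref{lem:scales} and \ref{lem:res} now give
$$
\mb{P}_x\big(C \subseteq \mc{M}_J(n)\big) \leq \prod_{i=1}^M 2^{1-|\mc{Q}_i|} = 2^{-(rT-1+o(1))M} = Y^{-(rT-1)/U+o(1)}.
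$$
Since $(rT-1)/U \to r$ as $T \to \infty$, the proposition follows on taking $T$ large.
\end{proof}

\section{Generic Sets and Proof of Proposition \ref{prop:indep}}\label{sec:indep}

In this section implied constants may depend on $r$ and $J$, and $Z$ is a parameter with $Z_0 \leq Z \leq Y^{1/(4r)}$.

\begin{defn}
A set $C \subseteq \mc{W}$ is \emph{$Z$-generic} if
$$
\Big|\sum_{p \in C}\frac{h_p}{p^{j_p}}\Big| \geq \frac{1}{Z\max\{p^{j_p} : h_p \neq 0\}}
$$
for all integers $1 \leq j_p \leq L$ and all integers $|h_p| \leq K$, not all zero.
\end{defn}

\begin{lem}\label{lem:count}
The number of $r$-element subsets of $\mc{W}$ that are not $Z$-generic is $O((KL^2Y)^r/Z)$.
\end{lem}

\begin{proof}
Order such a set as $p_1,\ldots,p_r$ so that the coefficient $h_1$ in an offending relation is non-zero. There are $O((KL)^r)$ choices for the coefficients and exponents, and at most $(YL)^{r-1}$ choices for $p_2,\ldots,p_r$.

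These choices determine a real number $c$ for which $|h_1+cp_1^{j_1}| < 1/Z$. As $|h_1| \geq 1$, we have $c \neq 0$, and the ratio of any two solutions $p_1$ is at most $(Z+1)/(Z-1)$. This leaves $O(1+YL/Z) = O(YL/Z)$ choices for $p_1$.
\end{proof}

\begin{lem}\label{lem:generic}
Let $C \subseteq \mc{W}$ be $Z$-generic with $|C| = r$, and let
$$\mc{Q} := \{p^j : p \in C,\ j > J,\ p^j \leq x/Z^3\}.$$
Then
$$
\mb{P}_x\big(\{n/q\} < 1/2 \text{ for all } q \in \mc{Q}\big) = 2^{-|\mc{Q}|}\big(1+O(L/K)\big).
$$
\end{lem}

\begin{proof}
List $\mc{Q}$ in decreasing order, and cut the list wherever two consecutive terms have ratio greater than $Z^3$. This produces blocks $\mc{Q}_1,\ldots,\mc{Q}_m$, with $m \leq rL$.

No block contains two powers of one prime. Otherwise, choose such a pair as close together in the list as possible. The terms between them are powers of distinct other primes, so the two are at most $r$ steps apart. Their ratio is then at most $Z^{3r} \leq Y^{3/4}$, which is smaller than every prime in $\mc{W}$. This is impossible. In particular, $|\mc{Q}_i| \leq r$.

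Put $\eta := 1/Z$, $\ell_0 := x$, $\ell_m := 1$, and $\ell_i := Z^{-1}\min\mc{Q}_i$ for $0 < i < m$. For each $1 \leq i \leq m$ we have
$$
\ell_i \leq Z^{-1}\min\mc{Q}_i, \qquad \ell_{i-1} \geq Z^2\max\mc{Q}_i.
$$
Thus hypothesis (i) of Lemma \ref{lem:scales} holds. By genericity, so does (ii) with $H = K$. Taking $s = r$, we have $\Delta \ll K^{-1}+K^r/Z_0 \ll K^{-1}$. Each of the $m$ factors in Lemma \ref{lem:scales} is then $2^{-|\mc{Q}_i|}(1+O(1/K))$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:indep}]
For $C \subseteq \mc{R}$ with $|C| = r$, write
$$P(C) := \mb{P}_x\big(C \subseteq \mc{M}_J(n)\big), \qquad W(C) := 2^{rJ}\prod_{p \in C}w_p.$$
By Lemma \ref{lem:weights}, $W(C) \ll (L/Y)^r$. Put $Z_1 := Y^{1/(4r)}$. We divide the sets $C$ into three classes.

Suppose first that $C$ is $Z_0$-generic. The condition $\{n/p^j\} < 1/2$ holds automatically when $p^j > 2x$. As the primes in $C$ are regular, the event in Lemma \ref{lem:generic} with $Z = Z_0$ is exactly the event $C \subseteq \mc{M}_J(n)$, and $|\mc{Q}| = \sum_{p \in C}(k_p-J)$. Hence $P(C) = W(C)(1+O(L/K))$. There are at most $(YL)^r$ sets $C$, so this class contributes $O(L^{2r+1}/K)$.

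Suppose next that $C$ is $Z_1$-generic but not $Z_0$-generic. Since $Z_1^3 < Y/L$, each $p \in C$ has at most one power in $(x/Z_1^3,x]$. Dropping these conditions and applying Lemma \ref{lem:generic} with $Z = Z_1$ gives $P(C) \ll W(C)$. By Lemma \ref{lem:count} with $Z = Z_0$, this class contributes $O((KL^3)^r/Z_0)$.

Finally, by Lemma \ref{lem:count} at most $Y^{r-1/(4r)+o(1)}$ sets fail to be $Z_1$-generic. For these, Proposition \ref{prop:upper} gives $P(C)+W(C) \ll Y^{-r+1/(8r)}$. This class contributes at most $Y^{-1/(8r)+o(1)}$.

Each of the three contributions is $O_B(L^{-B})$.
\end{proof}

\section{Proofs of Theorems \ref{thm:law}, \ref{thm:primes} and \ref{thm:f}}\label{sec:deduce}

\begin{proof}[Proof of Theorem \ref{thm:primes}]
Let $\mc{P}_1,\ldots,\mc{P}_m$ be disjoint subsets of $\mc{R}$, and put
$$X_i := |\mc{M}_0(n) \cap \mc{P}_i|, \qquad \mu_i := \sum_{p \in \mc{P}_i}w_p.$$
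Write $(X)_r := X(X-1)\cdots(X-r+1)$. For fixed $r_1,\ldots,r_m$, the product $\prod_i (X_i)_{r_i}$ counts ordered tuples of distinct primes of $\mc{M}_0(n)$, with $r_i$ entries from $\mc{P}_i$. We apply Proposition \ref{prop:indep} with $J=0$, and then restore the tuples with a repeated prime. By Lemma \ref{lem:weights}, these have total weight at most $L^{O(1)}/Y$. Thus, for every fixed $B$,
\begin{equation}\label{eq:moments}
\mb{E}_x\prod_{1 \leq i \leq m}(X_i)_{r_i} = \prod_{1 \leq i \leq m}\mu_i^{r_i}+O(L^{-B}).
\end{equation}

Next we consider the primes $p \leq tF$ that are not regular, where $t \leq L^{1/2}$. By Lemma \ref{lem:powers}, with probability $1-o(1)$ none of those below $Y^{1/2}$ lies in $\mc{M}_0(n)$. By Lemmas \ref{lem:one} and \ref{lem:weights}, the expected number of the others that lie in $\mc{M}_0(n)$ is $O(\rho(t))$.

a) Here $\rho(t_m) = o(1)$, so only regular primes matter. Take $\mc{P}_i := \mc{R} \cap (t_{i-1}F,t_iF]$, so that $\mu_i = \kappa_i+o(1)$ by Lemma \ref{lem:weights}. The $\kappa_i$ are bounded, so it suffices to argue along sequences of $x$ on which they converge. Along such a sequence, \eqref{eq:moments} shows that the joint factorial moments of the $X_i$ tend to those of independent Poisson variables. This implies convergence in distribution \cite[Section 6.1]{JLR}.

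b) Take $m = 1$ and $\mc{P}_1 := \mc{R} \cap [1,tF]$. The bound on $t$ gives $\rho(t) = o(t)$, while $\lambda_x(t) \asymp t^2$. Hence $\mu_1 = \lambda_x(t)+o(t)$, and $(N(n;tF)-X_1)/t \to 0$ in probability.

For fixed $k$, the polynomial $(X_1-\mu_1)^k$ is a linear combination of the $(X_1)_r$ with $r \leq k$, and the coefficients are $O_k(L^k)$. By \eqref{eq:moments} with $B = k+1$, its expectation differs by $o(1)$ from the $k$th central moment of a Poisson variable of mean $\mu_1$. Since $\mu_1 \to \infty$, the moments of $(X_1-\mu_1)/\sqrt{\mu_1}$ tend to those of the standard Gaussian. The method of moments completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law}]
The least non-divisor of an integer is a prime power. So, for fixed $t$ and outside the exceptional set of Lemma \ref{lem:powers}, we have $A(n) > tF$ if and only if $N(n;tF) = 0$. The claim for fixed $t$ now follows from Theorem \ref{thm:primes} a).

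Both the proportion in question and $e^{-\lambda_x(t)}$ are non-increasing in $t$. By \eqref{eq:deriv}, the functions $e^{-\lambda_x(t)}$ are equicontinuous on $[0,\infty)$ and tend to $0$ as $t \to \infty$, uniformly in $x$. Uniformity in $t$ follows by using a sufficiently fine finite grid.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:law}]
We may restrict attention to $x/L < n \leq x$, where $F(n) \sim F(x)$ uniformly. Put $\tau := A(n)/F(x)$.

a) By Theorem \ref{thm:law}, $\tau$ is tight in $(0,\infty)$, and $\mb{P}_x(\lambda_x(\tau) > u) \to e^{-u}$. When $\tau$ lies in a fixed compact subset of $(0,\infty)$, \eqref{eq:phase} gives
$$\frac{\log n}{\log A(n)} = \theta(x)-\frac{\log\tau}{\log 2}+o(1).$$
The quantity in the statement is then $\lambda_x(\tau)+o(1)$, and a) follows.

b) The set in question has $x(e^{-\lambda_x(t)}+o(1))$ elements up to $x$. By partial summation, its logarithmic density is the limit as $V \to \infty$ of
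$$
\frac1V\int_1^V \exp\left(-t^2G\left(\theta(e^v)-\frac{\log t}{\log 2}\right)\right)dv.
$$
The derivative of $v \mapsto \theta(e^v)$ is asymptotic to a positive multiple of $v^{-1/2}$. So this function increases by $1$ over intervals of length $\asymp \sqrt{v}$, on each of which its derivative is asymptotically constant. The mean of the integrand over such an interval is $\int_0^1e^{-t^2G(u)}du+o(1)$, which proves b).

c) Suppose that $\beta$ exists. By tightness, $\beta(x) \asymp F(x)$. Choose two sequences of $x$ along which $\theta(x)$ tends to $0$ and to $1/2$ modulo $1$, and along which $\beta(x)/F(x)$ tends to positive limits $c$ and $c'$, respectively. Theorem \ref{thm:law} gives
$$
c^2\,G\left(-\frac{\log(ct)}{\log 2}\right) = c'^2\,G\left(\frac12-\frac{\log(c't)}{\log 2}\right) \qquad\text{for all } t > 0.
$$
Comparing minima shows that $c = c'$. But then $G$ has period $1/2$, which is false.
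\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:f}]
Fix $R \geq 2$, and let $\mc{P}$ be the set of regular primes in $[F/R,RF]$. We first record three facts.

By Theorem \ref{thm:law} and Lemmas \ref{lem:powers}--\ref{lem:weights},
\begin{equation}\label{eq:tight}
\mb{P}_x(A(n) \notin \mc{P}) \ll R^{-2}+o(1).
\end{equation}
By Lemmas \ref{lem:one} and \ref{lem:weights}, the number of $n < x$ with $\mc{M}_J(n) \cap \mc{P} \neq \mc{M}_J(n+1) \cap \mc{P}$ is
\begin{equation}\label{eq:changes}
\ll_J \sum_{p \in \mc{P}}\frac{w_px}{p^{J+1}} \ll_{J,R} \frac{x}{F^{J+1}}.
\end{equation}
Lastly, a prime $p \in \mc{M}_J(n) \cap \mc{P}$ belongs to $\mc{M}_0(n)$ exactly when the lowest $J$ base $p$ digits of $n$ are less than $p/2$. So if $p \in \mc{M}_J(n) \cap \mc{P}$ for all $n$ in an interval $I$ of integers, then
\begin{equation}\label{eq:low}
|\{n \in I : p \in \mc{M}_0(n)\}| = (2^{-J}+o(1))|I|+O_{J,R}(F^J).
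\end{equation}

a) Fix $0 < \e < 1/2$. Let $\mc{G}'$ be the set of $n \in \mc{G} \cap [1,x]$ with $A(n) \in \mc{P}$ and $|\log(A(n)/f(n))| \leq \e$. By \eqref{eq:tight}, this omits only $O(x/R^2)+o(x)$ elements of $\mc{G} \cap [1,x]$. On $\mc{G}'$ the values of $f$ lie in $[F/(2R),2RF]$. Cover this range by $O_{R,\e}(1)$ consecutive intervals of the form $[u,ue^{\e})$.

Start with a partition of $\mb{N} \cap [1,x]$ into $V_f(x)$ intervals of monotonicity. Refine it by cutting wherever $f$ enters or leaves one of the intervals $[u,ue^{\e})$, and wherever $\mc{M}_J(n) \cap \mc{P}$ changes. By \eqref{eq:changes} and the hypothesis on $V_f$, the resulting partition has $o(x/F^J)$ intervals.

Let $I$ be one of these that meets $\mc{G}'$, so that $f(I) \subseteq [u,ue^{\e})$ for some $u$. The set
$$
C_I := \mc{M}_J(n) \cap \mc{P} \cap [ue^{-\e},ue^{2\e}]
$$
does not depend on $n \in I$, and $A(n) \in C_I \cap \mc{M}_0(n)$ for every $n \in I \cap \mc{G}'$. By \eqref{eq:low}, the intervals with $|C_I| = 1$ together contain at most $(2^{-J}+o(1))x$ elements of $\mc{G}'$.

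If $|C_I| \geq 2$, then for each $n \in I$ the set $\mc{M}_J(n) \cap \mc{P}$ contains two primes $p < p' \leq pe^{3\e}$. By Proposition \ref{prop:indep} with $r = 2$, Lemma \ref{lem:weights} and \eqref{eq:deriv}, the proportion of such $n \leq x$ is at most
$$
4^J\sum_{\substack{p,p' \in \mc{P} \\ p < p' \leq pe^{3\e}}} w_pw_{p'}+o(1) \ll_{J,R} \e+o(1).
$$
The upper density of $\mc{G}$ is therefore at most $2^{-J}+O_{J,R}(\e)+O(R^{-2})$. We let $\e \to 0$, and then $R \to \infty$.

b) For $n \leq x$, let $f_{x,R}(n)$ be the least element of $\mc{M}_J(n) \cap \mc{P}$, or $1$ if this set is empty. By \eqref{eq:changes}, this is a step function with at most $D(R)x/F^{J+1}$ steps for large $x$, where $D(R)$ depends only on $J$ and $R$ and may be taken non-decreasing in $R$.

Recall that $\mc{M}_0(n) \subseteq \mc{M}_J(n)$. Whenever $A(n) \in \mc{P}$, it follows that $f_{x,R}(n)$ is a prime not exceeding $A(n)$, and that it equals $A(n)$ if and only if it lies in $\mc{M}_0(n)$. Applying \eqref{eq:low} on each step and using \eqref{eq:tight}, we obtain
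\begin{equation}\label{eq:agree}
|\{n \in I : A(n) = f_{x,R}(n)\}| = 2^{-J}|I|+O(x/R^2)+o(x),
\end{equation}
uniformly over intervals $I \subseteq [1,x]$ of integers.

Now define $f := f_{2^m,R_m}$ on $(2^{m-1},2^m]$ for all large $m$, and $f := 1$ elsewhere. We choose a non-decreasing sequence $R_m \to \infty$ so slowly that the error in \eqref{eq:agree} is $o(2^m)$, that the bound on the number of steps applies, and that $D(R_m) \leq \inf_{y > 2^{m-1}}\psi(y)$. Summing \eqref{eq:agree} over dyadic blocks shows that $\{n : A(n) = f(n)\}$ has density $2^{-J}$. Since $F(2x) \sim F(x)$, summing the numbers of steps gives $V_f(x) \ll \psi(x)x/F(x)^{J+1}$, as required.
\end{proof}

\end{document}
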